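# Loewner chains on hyperbolic manifolds: duality without completeness and sharp finite tests for regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Díaz-Madrigal and Gumenyuk proved that Herglotz fields in the disc correspond to decreasing Loewner chains, and that the time regularity of a chain can be tested at two points. We prove the first theorem on every domain in a taut manifold. This includes every bounded domain in $\mathbb C^n$ and removes the completeness assumption of the existing higher-dimensional theory. On every hyperbolic $n$-manifold we show that $n+1$ points test regularity, which is sharp and answers a question of Arosio and Bracci. We also characterize the test sets, find the least number of real parameters that control regularity, and show that every continuous chain is locally Lipschitz up to automorphisms and a change of time.

## 1. Introduction

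Throughout, $M$ and $N$ are connected complex manifolds of dimension $n\ge1$, $M$ is Kobayashi hyperbolic, and $1\le d\le\infty$. We embed all manifolds smoothly as closed submanifolds of some $\mathbb R^q$, so that differences of points and tangent vectors lie in $\mathbb R^q$. The notions below do not depend on the embedding. We write $\|h\|_K=\sup_K|h|$. Convergence of maps is locally uniform. The class $AC^d$ consists of the locally absolutely continuous curves with derivative in $L^d_{\rm loc}$.

Let $\operatorname{Emb}(M,N)$ be the space of injective holomorphic maps. A **chain** is a family $(f_t)_{t\in I}$ in $\operatorname{Emb}(M,N)$, indexed by an interval, whose images increase or decrease with $t$. No regularity in $t$ is assumed. A chain has **order $d$** if for every compact $K\subset M$ and compact interval $J\subset I$ there is $c\in L^d(J)$ such that
$$\|f_t-f_s\|_K\le\int_s^t c\qquad(s\le t\text{ in }J).$$

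A holomorphic vector field $X$ is *semicomplete* if its flow $e^{tX}:M\to M$ exists for all $t\ge0$. Let $\operatorname{Gen}(M)$ be the set of these fields. A **Herglotz field of order $d$** is a family of holomorphic fields $G_t=G(\cdot,t)$, $t\geq0$, measurable in $t$, such that $G_t\in\operatorname{Gen}(M)$ for a.e. $t$ and $t\mapsto\|G_t\|_K$ is in $L^d_{\rm loc}$ for every compact $K$.

### Previously known results

- In the disc, Contreras, Díaz-Madrigal and Gumenyuk [5, Theorems 1.11 and 3.2] proved the correspondence between Herglotz fields and decreasing chains. They also proved that a chain has order $d$ if $t\mapsto f_t(\zeta)$ is in $AC^d$ for two distinct points $\zeta$ [5, Theorem 1.13].
- On *complete* hyperbolic manifolds, Arosio and Bracci [1], extending [3], proved that $\operatorname{Gen}(M)$ is a closed convex cone and that Herglotz fields correspond to evolution families. The associated chains are treated in [2]. In this theory completeness is what prevents trajectories from escaping.
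- Arosio and Bracci asked for simple conditions that guarantee the time regularity of an evolution family on a complete hyperbolic manifold [1, Question 1]. They gave a one-jet condition for bounded balanced convex domains [1, Proposition 4.1].
- Vigué [13] and Fridman, Ma and Vigué [6] found $n+1$ points that only the identity fixes, in bounded domains and hyperbolic manifolds respectively. Explicit linear bounds for the distance of a self-map from the identity are known in the disc [4] and, in terms of a one-jet, in bounded convex domains [9].

### New results

Every bounded domain in $\mathbb C^n$, pseudoconvex or not, is a domain in a taut manifold, namely a large ball. So is every domain in a complete hyperbolic manifold.

**Theorem A (duality without completeness).** *Let $M$ be a domain in a taut manifold. Then $\operatorname{Gen}(M)$ is a closed convex cone. For a Herglotz field $G$ of order $d$, let $w_z$ be the maximal solution of*
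$$\dot w=-G(w,t),\qquad w(0)=z.$$

*(a) The set $\Omega_t$ of those $z$ for which $w_z(t)$ is defined is a domain, and $g_t(z)=w_z(t)$ maps it biholomorphically onto $M$.*

*(b) The maps $f_t=g_t^{-1}$ form a decreasing chain of order $d$. The solutions of*
$$\partial_tF_t=dF_t(G_t)\tag{1}$$
*are exactly the families $F_t=F_0\circ f_t$ with $F_0$ holomorphic.*

*(c) Conversely, every decreasing chain $(F_t)_{t\ge0}$ of order $d$ solves (1) for a Herglotz field of order $d$, which is unique up to a null set of times.*

As in [5], a solution of (1) is jointly continuous, holomorphic in $z$ and locally absolutely continuous in $t$, and for each $z$ it satisfies (1) for a.e. $t$.

**Theorem B (test sets).**

*(a) On any hyperbolic $M$, every nonempty open set contains a set $E$ of $n+1$ points with the following property: a chain has order $d$ if and only if*
$$t\mapsto f_t(\zeta)\ \text{ is in }AC^d\text{ for every }\zeta\in E.\tag{2}$$

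*(b) Let $M$ be a domain in a taut manifold and let $E\subset M$ be arbitrary. Condition (2) implies order $d$ for all continuous chains if and only if no nonzero field in $\operatorname{Gen}(M)$ vanishes on $E$.*

*(c) Let $M$ be a bounded convex domain. Condition (2) implies order $d$ for all chains if and only if the identity is the only holomorphic self-map fixing $E$ pointwise. For the ball this means that $E$ lies in no complex affine hyperplane, so $n+1$ is optimal in (a).*

For the disc, Theorems A and B(c) give the results of [5] quoted above.

An **observable** is a real-linear functional $L(h)=\sum_{i=1}^r\langle h(z_i),b_i\rangle$ on maps $h:M\to\mathbb R^q$, where $z_i\in M$ and $b_i\in\mathbb R^q$.

**Theorem C (regularization and the number of parameters).** *Let $M$ be hyperbolic and $m=\dim_{\mathbb R}\operatorname{Aut}(M)$.*

*(a) For every continuous chain $(f_t)$ there is a continuous path $a_t\in\operatorname{Aut}(M)$ such that $(f_t\circ a_t)$ has order $\infty$ after an increasing homeomorphic change of time.*

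*(b) Every $f\in\operatorname{Emb}(M,N)$ has a neighbourhood $\mathcal U$ and observables $L_0,\dots,L_m$ such that a continuous chain in $\mathcal U$ has order $d$ if and only if each $t\mapsto L_i(f_t)$ is in $AC^d$.*

*(c) If some semicomplete field on $M$ is not complete, then $m+1$ is optimal. More precisely, let $\mathcal U\subset\operatorname{Emb}(M,N)$ be open and nonempty, and let $\Lambda:\mathcal U\to\mathbb R^m$ be a $C^1$ function of finitely many values and derivatives of its argument. Then some continuous chain in $\mathcal U$ has constant $\Lambda(f_t)$ but does not have order $1$.*

Thus, on a domain in a taut manifold, every continuous chain solves a Loewner equation after this normalization. In the disc, (a) is classical. Part (c) shows that the four real numbers used in [5] cannot be replaced by three. In the ball the optimal number is $(n+1)^2$.

**Corollary D.** *Let $M$ be hyperbolic, let $p\in M$, and let $E$ be the set constructed for Theorem B(a). Let holomorphic self-maps $\varphi_{s,t}$ satisfy $\varphi_{s,s}=\mathrm{id}$ and $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $0\le s\le u\le t$. The following are equivalent. In each condition, for every $T$ the estimate is required for $s\le u\le t$ in $[0,T]$ with some $c\in L^d([0,T])$.*

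*(i) For every compact $K$, $\|\varphi_{s,t}-\varphi_{s,u}\|_K\le\int_u^tc$, with $c$ depending on $K$. That is, $(\varphi_{s,t})$ is an evolution family of order $d$.*

*(ii) $\|\varphi_{s,t}-\mathrm{id}\|_E\le\int_s^tc$.*

*(iii) $|\varphi_{s,t}(p)-p|+\|d(\varphi_{s,t})_p-I\|\le\int_s^tc$.*

*If $M$ is a domain in a taut manifold, these families are exactly the solution maps of $\dot w=G(w,t)$ for Herglotz fields $G$ of order $d$.*

This answers [1, Question 1] and extends the main theorem of [1]. We do not know whether Theorem A and the necessity in Theorem B(b) hold on every hyperbolic manifold.

Several classical ideas enter the proofs. The iteration in Lemma 1(c) is H. Cartan's, from his proof that the automorphism group of a bounded domain is a Lie group (see [10]). Lemma 1(b) is a sequential form of the results in [6, 13]. Product formulas for generators appear in [1, 11], and tangent cones with their edges come from Lie semigroup theory [7].

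## 2. Standard facts

Let $k$ be the Kobayashi distance of $M$. We use the following standard results; see [8, 10].

**(F1)** The distance $k$ is a length distance that induces the topology of $M$, and holomorphic self-maps do not increase it. On compact sets it is bi-Lipschitz equivalent to the Euclidean distance. In particular, $k$-balls are connected, and small closed $k$-neighbourhoods of compact sets are compact.

**(F2)** (Cartan.) A holomorphic self-map of a bounded domain that fixes a point, with differential $I$ there, is the identity.

**(F3)** (Hurwitz and Rouché.) Let injective holomorphic maps $g_j$ between connected $n$-manifolds converge to $g$, and let $dg$ be invertible somewhere. Then $g$ is injective. Every compact subset of its image lies in the image of $g_j$ for large $j$, and $g_j^{-1}\to g^{-1}$ uniformly on it.

**(F4)** The group $\operatorname{Aut}(M)$ is a real Lie group acting smoothly and properly. Its tangent space at the identity is the space $\mathfrak g$ of complete holomorphic fields.

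For holomorphic self-maps we write $\varphi_j=\mathrm{id}+\varepsilon_jX+o(\varepsilon_j)$ if $\varepsilon_j\to0^+$ and $(\varphi_j-\mathrm{id})/\varepsilon_j\to X$. This has the same meaning in holomorphic charts. If the quotients are only locally bounded, Montel's theorem gives such an expansion along a subsequence, with $X$ holomorphic.

Such an expansion has two consequences. If holomorphic maps $g_j$ converge to $g$, the mean value formula gives
$$(g_j\circ\varphi_j-g_j)/\varepsilon_j\to dg(X).\tag{3}$$
If the integral curve of $X$ from $z$ exists on $[0,t]$, the convergence of Euler's method gives
$$\varphi_j^{\lfloor t/\varepsilon_j\rfloor}(z)\to e^{tX}(z),\tag{4}$$
where powers denote iterates. Indeed, near this compact curve $X$ is Lipschitz and each step has error $o(\varepsilon_j)$, so the discrete Gronwall inequality applies.

Fix an arbitrary point $p\in M$ and a closed coordinate ball $B$ centred at $p$.

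## 3. A displacement inequality

For compact $A\subset M$ and $\varphi\in\operatorname{Hol}(M,M)$, put $D_A(\varphi)=\max_{z\in A}k(\varphi(z),z)$. By (F1),
$$D_A(\varphi\circ\psi)\le D_A(\varphi)+D_A(\psi).\tag{5}$$
Call a nonempty compact set $A$ **rigid** if $D_A(\varphi_j)\to0$ implies $\varphi_j\to\mathrm{id}$.

**Lemma 1.**

*(a) Every compact set with nonempty interior is rigid.*

*(b) Every neighbourhood of $p$ contains a rigid set of $n+1$ points.*

*(c) If $A$ is rigid and $K$ is compact, there is $C$ such that $D_K(\varphi)\le C\,D_A(\varphi)$ for all $\varphi\in\operatorname{Hol}(M,M)$.*

*Proof.* (a) The set $\{z:\varphi_j(z)\to z\}$ is closed by equicontinuity. Let $W\neq\emptyset$ be its interior and let $z\in\overline W$. For large $j$, the map $\varphi_j$ sends a small $k$-ball about $z$ into the ball of twice the radius, which is relatively compact in a chart. Vitali's theorem gives $z\in W$. Hence $W=M$, and equicontinuity makes the convergence locally uniform.

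(b) Choose a $k$-ball $U$ about $p$ whose double is relatively compact in a chart centred at $p$. Regard $U$ as a bounded domain in $\mathbb C^n$, and put $E=\{0,re_1,\dots,re_n\}$. By Taylor's formula and Cauchy's estimates, every $\psi\in\operatorname{Hol}(U,U)$ fixing $E$ pointwise satisfies $\|d\psi_0-I\|\le Cr$. Here $C$ is independent of $\psi$ and of small $r$. Take $Cr\le\frac12$.

Apply this to the iterates of $\psi$. The matrix $R=d\psi_0$ satisfies $\|R^l-I\|\le\frac12$ for all $l$. Hence $R_l=l^{-1}\sum_{i<l}R^i$ has an inverse of norm at most $2$, and
$$\|R-I\|=l^{-1}\|(R^l-I)R_l^{-1}\|\le1/l.$$
So $R=I$, and $\psi=\mathrm{id}$ by (F2).

Now suppose $D_E(\varphi_j)\to0$. For large $j$, the set $\varphi_j(U)$ lies in the double of $U$, so Montel's theorem applies. Every subsequential limit fixes $E$ and does not increase $k$. It therefore maps $U$ into $U$ and is the identity. Apply (a).

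(c) We may assume that $K$ is the closed unit ball of a chart containing the closed ball $K'$ of radius $2$. By rigidity and Cauchy's estimates, there is $\delta>0$ such that $D_A(\psi)\le\delta$ implies, in this chart,
$$|\psi-\mathrm{id}|\le1\quad\text{and}\quad\|d\psi-I\|\le\tfrac12\qquad\text{on }K'.$$
Let $\varepsilon=D_A(\varphi)$. If $\varepsilon=0$, then $\varphi=\mathrm{id}$. If $\varepsilon>\delta$, use $D_K(\varphi)\le\varepsilon+2\operatorname{diam}_k(K\cup A)$.

Otherwise put $l=\lfloor\delta/\varepsilon\rfloor\geq\delta/(2\varepsilon)$. By (5), the displayed estimates hold for $\varphi^i$ with $0\le i\le l$. Let $z\in K$ and $v=\varphi(z)-z$. Integrating $d\varphi^i$ along the segment from $z$ to $\varphi(z)$, which lies in $K'$, gives
$$|\varphi^{i+1}(z)-\varphi^i(z)-v|\le|v|/2.$$
Summing over $i<l$ gives $1\ge|\varphi^l(z)-z|\ge l|v|/2$. Thus $|v|\le4\varepsilon/\delta$, and (F1) finishes the proof. ∎

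By Lemma 1 and (F1), if $\varphi_j\ne\mathrm{id}$ and $\varphi_j\to\mathrm{id}$, then along a subsequence
$$\varphi_j=\mathrm{id}+\varepsilon_jX+o(\varepsilon_j),\qquad\varepsilon_j=\|\varphi_j-\mathrm{id}\|_B,\qquad\|X\|_B=1.\tag{6}$$

**Lemma 2.** *Put $\Delta(\varphi)=|\varphi(p)-p|+\|d\varphi_p-I\|$. There are $\delta,C>0$ such that $\Delta(\varphi)\le\delta$ implies $D_B(\varphi)\le C\Delta(\varphi)$.*

*Proof.* Otherwise there are $\varphi_j$ with $\Delta(\varphi_j)\to0$ and $D_B(\varphi_j)>j\Delta(\varphi_j)$. Let $U$ be as in Lemma 1(b). The last step of that proof, together with (F2), gives $\varphi_j\to\mathrm{id}$. The field $X$ in (6) then has zero one-jet at $p$.

By (4), $k(e^{tX}z,p)\le k(z,p)$ as long as the curve exists. So $X$ is semicomplete on $U$. By (F2) its flow on $U$ is the identity, which contradicts $X\ne0$. ∎

## 4. The tangent cone

Let $S=\operatorname{Emb}(M,M)$. Let $\mathcal T$ be the set of fields $X$ such that $\varphi_j=\mathrm{id}+\varepsilon_jX+o(\varepsilon_j)$ for some $\varphi_j\in S$ and some $\varepsilon_j$. Clearly $\operatorname{Gen}(M)\subset\mathcal T$.

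**Proposition 3.**

*(a) $\mathcal T$ is a closed convex cone, and $\Sigma=\{X\in\mathcal T:\|X\|_B=1\}$ is compact.*

*(b) If $M$ is a domain in a taut manifold, then $S_\delta=\{\varphi\in S:D_B(\varphi)\le\delta\}$ is compact for small $\delta>0$, and $\mathcal T=\operatorname{Gen}(M)$.*

*(c) For every hyperbolic $M$, we have $\mathcal T\cap(-\mathcal T)=\mathfrak g$.*

*Proof.* (a) A diagonal argument shows that $\mathcal T$ is closed. It is clearly stable under nonnegative scalars. Lemma 1 gives $\|X\|_K\le C_K\|X\|_B$ on $\mathcal T$, so $\Sigma$ is compact by Montel's theorem.

Let $\varphi_j=\mathrm{id}+\varepsilon_jX+o(\varepsilon_j)$ and $\psi_j=\mathrm{id}+\eta_jY+o(\eta_j)$. Passing to a subsequence of the first sequence, we may assume $\varepsilon_j/\eta_j\to0$. Put $l_j=\lfloor\eta_j/\varepsilon_j\rfloor$. By (5), $D_K(\varphi_j^i)=O(\eta_j)$ uniformly for $i\le l_j$. Therefore
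$$\varphi_j^{l_j}-\mathrm{id}=\sum_{i<l_j}(\varphi_j-\mathrm{id})\circ\varphi_j^i=\eta_jX+o(\eta_j).$$
It follows that $\varphi_j^{l_j}\circ\psi_j=\mathrm{id}+\eta_j(X+Y)+o(\eta_j)$, so $X+Y\in\mathcal T$.

(b) Let $\widehat M\supset M$ be taut. For small $\delta$, every $\varphi\in S_\delta$ sends $p$ into $B$ and satisfies $\|d\varphi_p-I\|\le\frac12$ in the chart. By tautness, any sequence $\varphi_j\in S_\delta$ has a subsequence converging to a map $\varphi:M\to\widehat M$, and $d\varphi_p$ is invertible. By (F3), $\varphi$ is injective, and each point $\varphi(z)$ belongs to $\varphi_j(M)\subset M$ for large $j$. Thus $\varphi\in S_\delta$, which proves compactness.

Let $X\in\mathcal T$, with maps $\varphi_j$ and numbers $\varepsilon_j$. By (5), there is $t_0>0$ such that $\varphi_j^{\lfloor t/\varepsilon_j\rfloor}\in S_\delta$ for $0\le t\le t_0$ and large $j$. By (4), the integral curve from any $z$ stays in the compact set $\{\varphi(z):\varphi\in S_\delta\}$ while $t\le t_0$. So every integral curve exists on $[0,t_0]$, and hence on $[0,\infty)$.

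(c) The argument is modelled on the van Dantzig–van der Waerden theorem on isometries. Let $\varphi_j,\varepsilon_j$ represent $X\in\mathcal T$, and let $\psi_j,\eta_j$ represent $-X\in\mathcal T$. Take $t_0>0$ small. For $0\le t\le t_0$ put
$$F_j=\varphi_j^{\lfloor t/\varepsilon_j\rfloor},\qquad H_j=\psi_j^{\lfloor t/\eta_j\rfloor}.$$
By (4) and equicontinuity, these maps converge to $e^{tX}$ and $e^{-tX}$ on a fixed neighbourhood of $B$. So $H_j\circ F_j$ and $F_j\circ H_j$ tend to the identity on $B$, and hence on $M$ by Lemma 1(a).

We claim that $F_j$ converges on $M$. Let $W$ be the interior of the set where it converges, and let $z\in\overline W$. The sequence $F_j(z)$ is $k$-Cauchy by equicontinuity. Choose $r$ so that the closed $k$-ball of radius $3r$ about $z$ is compact. Choose $z'\in W$ with $k(z,z')<r/2$. Let $y=\lim F_j(z')$, and let $V$ be the ball of radius $2r$ about $z'$. Uniformly for $w\in\partial V$,
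$$k(F_jw,F_jz')\ge k(H_jF_jw,H_jF_jz')\to2r.$$
For large $j$, the ball of radius $r$ about $y$ therefore meets the open set $F_j(V)$ and misses its boundary $F_j(\partial V)$. Being connected, this ball lies in $F_j(V)$, so it is relatively compact. It contains $F_i(z)$ for large $i$, so $F_i(z)$ converges. Vitali's theorem gives $z\in W$, as in Lemma 1(a). This proves the claim.

Likewise $H_j$ converges, so $F^t=\lim F_j$ is an automorphism. Since $F^t(p)=e^{tX}(p)$, the set $\{F^t:0\le t\le t_0\}$ is relatively compact in $\operatorname{Aut}(M)$ by (F4). As in (b), formula (4) now shows that $X$ is semicomplete. The same holds for $-X$, so $X\in\mathfrak g$. The opposite inclusion is clear. ∎

## 5. Proof of Theorem A

The assertion about $\operatorname{Gen}(M)$ is contained in Proposition 3.

**Step 1: solutions of $\dot w=G(w,t)$ exist for all later times.** Local existence and uniqueness follow from Carathéodory's theory, because Cauchy's estimates give locally integrable Lipschitz constants.

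For $Y\in\operatorname{Gen}(M)$, (5) gives $D_B(e^Y)\le l\,D_B(e^{Y/l})$. Letting $l\to\infty$ and using (F1), we obtain
$$D_B(e^Y)\le C_0\|Y\|_B,\tag{7}$$
with $C_0$ independent of $Y$. Take $\delta$ from Proposition 3(b). It suffices to treat intervals $[a,b]$ with $C_0\int_a^b\|G_t\|_B\,dt\le\delta$.

Let $G^j$ be the step function obtained by averaging $G_t$ over the intervals of the $j$th dyadic partition of $[a,b]$. For each compact $K$, the function $t\mapsto G_t|_K$ is Bochner integrable in $C(K,\mathbb R^q)$. Hence
$$\int_a^b\|G^j_t-G_t\|_K\,dt\to0,\qquad\int_a^b\|G^j_t\|_B\,dt\le\int_a^b\|G_t\|_B\,dt.$$
The averages lie in the closed convex cone $\operatorname{Gen}(M)$. So the solution maps of $G^j$ from time $a$ to time $t\le b$ are compositions of globally defined flows. By (5) and (7), they belong to $S_\delta$.

Consider the solution for $G$ with $w(a)=z$. By Gronwall's inequality, on each compact interval of its existence within $[a,b]$ it is the limit of the solutions for $G^j$. It therefore stays in the compact set $\{\varphi(z):\varphi\in S_\delta\}$, and so it exists on $[a,b]$.

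**Step 2: the chain.** Apply Step 1 to the field $u\mapsto G_{t-u}$ on $[0,t]$. It shows that the solution of $\dot w=-G(w,u)$ with $w(t)=z$ exists on $[0,t]$. Denote its value at time $s$ by $\omega_{s,t}(z)$.

By uniqueness and dependence on initial data, these maps are injective, holomorphic and jointly continuous. The maps $f_t=\omega_{0,t}$ satisfy $f_t=f_s\circ\omega_{s,t}$. Moreover $\Omega_t=f_t(M)$ and $g_t=f_t^{-1}$. This proves (a).

We have
$$\omega_{s,t}(z)-z=\int_s^tG(\omega_{u,t}(z),u)\,du,\qquad k(f_tz,f_sz)\le k(\omega_{s,t}z,z).$$
When $z$ and the times range over compact sets, so do all the points involved. Hence $(f_t)$ has order $d$.

Almost every $t$ is a Lebesgue point of $u\mapsto G_u|_K$ for every compact $K$. At such a time, $\omega_{t,t+h}=\mathrm{id}+hG_t+o(h)$ as $h\to0^+$. By (3), the right derivative of $f_t$ is $df_t(G_t)$. So $f_t$ solves (1), and so does every $F_0\circ f_t$.

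Let $F_t$ be any solution of (1). Then $dF_t$ is jointly continuous, and $F_t-F_s=\int_s^tdF_u(G_u)\,du$ pointwise. If $\dot w=-G(w,u)$, it follows that $u\mapsto F_u(w(u))$ is absolutely continuous. At almost every Lebesgue point its derivative is $dF_u(G_u+\dot w)=0$. Hence $F_t=F_0\circ f_t$. This proves (b).

**Step 3: the converse.** Let $(F_t)$ be a decreasing chain of order $d$. By Lebesgue's differentiation theorem, for almost every $t$ the quotients $(F_{t+h}-F_t)/h$ are locally bounded as $h\to0^+$ and converge on a fixed countable dense subset of $M$.

At such a time, the same holds for the quotients $(F_t^{-1}\circ F_{t+h}-\mathrm{id})/h$. By Montel's theorem they converge to a field $G_t\in\mathcal T=\operatorname{Gen}(M)$. Put $G_t=0$ at the remaining times. By (3), for each $z$,
$$G_t(z)=(dF_t)_z^{-1}\,\partial_tF_t(z)\quad\text{for a.e. }t.$$
The map $(dF_t)_z^{-1}$ depends continuously on $(z,t)$. This formula therefore gives measurability, the $L^d$ bounds, equation (1) and uniqueness. ∎

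## 6. Proof of Theorem B

Reversing time if necessary, we may assume in this section and the next that chains are decreasing.

**Lemma 4.** *Let $g_j\to f$ and $h_j\to f$ in $\operatorname{Emb}(M,N)$, with $h_j(M)\subset g_j(M)$ and $h_j\ne g_j$. Then along a subsequence*
$$(h_j-g_j)/\varepsilon_j\to df(X)$$
*for some $\varepsilon_j>0$ and $X\in\Sigma$.*

*Proof.* By (F3), the maps $\varphi_j=g_j^{-1}\circ h_j\in S$ tend to the identity. Apply (6) and (3). ∎

**Lemma 5.** *Let $(f_t)$ be a continuous chain. Let $\Lambda$ be a finite list of observables such that $\Lambda(df_t(X))\ne0$ for all $t$ and all $X\in\Sigma$. For compact $K\subset M$ and $J\subset I$ there are $C,\eta>0$ such that*
$$\|f_t-f_s\|_K\le C\,|\Lambda(f_t)-\Lambda(f_s)|\qquad(s,t\in J,\ |t-s|<\eta).$$
*In particular, the chain has order $d$ if and only if $t\mapsto\Lambda(f_t)$ is in $AC^d$.*

*Proof.* If the inequality fails, there are $s_j<t_j$ with a common limit $t_*\in J$ and
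$$\|f_{t_j}-f_{s_j}\|_K>j\,|\Lambda(f_{t_j}-f_{s_j})|.$$
Lemma 4 then gives $X\in\Sigma$ with $\Lambda(df_{t_*}(X))=0$, a contradiction. If $\Lambda(f_t)$ is in $AC^d$, subdividing intervals gives order $d$ with $c=C\,|\frac{d}{dt}\Lambda(f_t)|$. The converse is immediate. ∎

**Proof of (a).** By Lemma 1(b), it suffices to show that every finite rigid set $E$ has the stated property. Clearly order $d$ implies (2). Assume (2). We first show that the chain is continuous. Let $t_j\to t$.

If $t_j>t$, the self-maps $f_t^{-1}\circ f_{t_j}$ tend to the identity on $E$, hence on $M$. So $f_{t_j}\to f_t$.

If $t_j<t$, put $\psi_j=f_{t_j}^{-1}\circ f_t\in S$. For $\zeta\in E$, the point $\zeta_j=f_t^{-1}(f_{t_j}(\zeta))$ is defined for large $j$ and tends to $\zeta$. Since $\psi_j(\zeta_j)=\zeta$, we have $k(\psi_j(\zeta),\zeta)\le k(\zeta,\zeta_j)\to0$. By rigidity, $\psi_j\to\mathrm{id}$. As $f_{t_j}=f_t\circ\psi_j^{-1}$ on $\psi_j(M)$, (F3) gives $f_{t_j}\to f_t$.

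By Lemma 1(c), $\|X\|_B\le C\|X\|_E$ for $X\in\mathcal T$. So Lemma 5 applies with $\Lambda(h)=h|_E$, and the chain has order $d$.

**Proof of (b).** Suppose that no nonzero field in $\operatorname{Gen}(M)=\mathcal T$ vanishes on $E$. Since $\Sigma$ is compact, the same holds for some finite $E'\subset E$. Apply Lemma 5 with $\Lambda(h)=h|_{E'}$.

Conversely, let $X\in\operatorname{Gen}(M)\setminus\{0\}$ vanish on $E$, and let $\kappa$ be the Cantor function. The continuous chain $f_t=e^{\kappa(t)X}$ fixes $E$ pointwise. It is nonconstant, but it is locally constant outside a closed null set. So it does not have order $1$.

**Proof of (c).** For a bounded convex domain and $\varphi\in\operatorname{Hol}(M,M)$, the field $\varphi-\mathrm{id}$ is semicomplete, as Reich and Shoikhet observed. Indeed, its integral curves satisfy
$$z(t)=e^{-t}z(0)+\int_0^te^{u-t}\varphi(z(u))\,du\ \in\ e^{-t}z(0)+(1-e^{-t})\overline M.$$
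So they stay in a compact subset of $M$ for bounded times. If some $\varphi\ne\mathrm{id}$ fixes $E$ pointwise, part (b) therefore gives a counterexample.

If only the identity fixes $E$ pointwise, then no nonzero semicomplete field vanishes on $E$. Take a nonempty finite $E'\subset E$ as in (b). If $D_{E'}(\varphi_j)\to0$, then by tautness of $M$ every subsequence has a further subsequence converging to a self-map $\varphi$. The field $\varphi-\mathrm{id}$ vanishes on $E'$, so $\varphi=\mathrm{id}$. Thus $E'$ is rigid, and the proof of (a) applies.

In the ball, a nonempty fixed-point set is an affine slice [12, §8.2]. Conversely, every hyperplane slice is fixed pointwise by a conjugate of a nontrivial unitary map. This gives the last assertion. ∎

## 7. Proof of Theorem C

**Choice of observables.** Fix $f\in\operatorname{Emb}(M,N)$. As $L$ runs over the observables, the functionals $X\mapsto L(df(X))$ form a vector space that separates holomorphic fields. So we can choose $P=(L_1,\dots,L_m)$ such that $X\mapsto P(df(X))$ is an isomorphism $\mathfrak g\to\mathbb R^m$. By Proposition 3,
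$$\mathcal T_0=\{X\in\mathcal T:P(df(X))=0\}$$
is a closed convex cone with $\mathcal T_0\cap(-\mathcal T_0)=\{0\}$.

We claim that there is an observable $L_0$ with
$$L_0(df(X))>0\qquad(X\in\Sigma\cap\mathcal T_0).\tag{8}$$
We may assume that $\Sigma\cap\mathcal T_0$ is nonempty. Its closed convex hull $Q\subset\mathcal T_0$ is compact, since the holomorphic fields form a Fréchet space. If $0\in Q$, then $0$ is an extreme point of $Q$, because $\mathcal T_0$ contains no line. Milman's theorem would then give $0\in\Sigma$, which is false.

So $0\notin Q$. The set $Q$ is also compact in the Hausdorff weak topology defined by the functionals above. Separating it strictly from $0$ in that topology gives (8).

**Proof of (b).** Put $\Lambda=(L_0,P)$. By (8), $\Lambda(df(X))\ne0$ on $\Sigma$. Since $\Sigma$ is compact, the same holds for every $g$ in a neighbourhood $\mathcal U$ of $f$. Apply Lemma 5.

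**Proof of (a).** Fix $t_0\in I$, and construct $P$, $L_0$ and $\mathcal U$ for $f=f_{t_0}$. The map $(t,a)\mapsto P(f_t\circ a)$ on $I\times\operatorname{Aut}(M)$ is continuous together with its derivative in $a$. At $(t_0,\mathrm{id})$ this derivative is an isomorphism. The implicit function theorem gives a continuous path $a_t$ near $t_0$, with $a_{t_0}=\mathrm{id}$, such that $h_t=f_t\circ a_t$ satisfies
$$h_t\in\mathcal U,\qquad P(h_t)=P(f).$$
The family $(h_t)$ is a continuous chain with the same images as $(f_t)$.

The function $\lambda(t)=L_0(h_t)$ is nondecreasing near $t_0$. Otherwise there would be $s_j<t_j$ tending to $t_0$ with $L_0(h_{t_j}-h_{s_j})<0$. Lemma 4 would then give $X\in\Sigma\cap\mathcal T_0$ with $L_0(df(X))\le0$, contrary to (8).

Put $\sigma(t)=t+\lambda(t)$. Lemma 5 and subdivision show that, on a compact neighbourhood of $t_0$ in $I$,
$$\|h_t-h_s\|_K\le C_K\,(\sigma(t)-\sigma(s))\qquad(s\le t)\tag{9}$$
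for every compact $K$.

Divide $I$ into a locally finite family of consecutive compact intervals, each carrying such a pair $(a_t,\sigma)$. Property (9) is preserved if we add a constant to $\sigma$, or compose $a_t$ on the right with a fixed automorphism. So we can match the pairs successively at the endpoints. This gives a continuous path $a_t$ and a continuous, strictly increasing function $\sigma$ on $I$. By (9), the chain $(f_t\circ a_t)$ has order $\infty$ in the time $\sigma$.

**Proof of (c).** Let $X\in\operatorname{Gen}(M)\setminus\mathfrak g$ and $f\in\mathcal U$. No map $e^{sX}$ with $s>0$ is onto, since otherwise $-X$ would be semicomplete. Hence
$$\Psi(s,a)=f\circ e^{sX}\circ a$$
is injective on $(0,\infty)\times\operatorname{Aut}(M)$. The image of $\Psi(s,a)$ depends only on $s$ and decreases with $s$.

The map $\Lambda\circ\Psi$ is $C^1$ on the nonempty $(m+1)$-manifold $\Psi^{-1}(\mathcal U)$ and takes values in $\mathbb R^m$. Near a point of maximal rank, the constant rank theorem gives an injective $C^1$ arc in a level set. The coordinate $s$ is monotone on some subarc. Parametrize that subarc by $\gamma:[0,1]\to\Psi^{-1}(\mathcal U)$ so that $s$ is nondecreasing.

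With $\kappa$ the Cantor function, $f_t=\Psi(\gamma(\kappa(t)))$ is a continuous nonconstant chain along which $\Lambda$ is constant. It is locally constant outside the Cantor set, so it does not have order $1$. ∎

## 8. Proof of Corollary D

Work on $[0,T]$. Clearly (i) implies (ii). Assume (ii) or (iii). Lemmas 1 and 2 give
$$D_K(\varphi_{s,t})\le C_K\int_s^tc\tag{10}$$
for small $t-s$, and then (5) gives it for all $s\le t$.

We show that the family is jointly continuous. On the diagonal this follows from (10). Since $k(\varphi_{s,t}z,\varphi_{u,t}z)\le k(\varphi_{s,u}z,z)$, the family is continuous in $s$, uniformly in $t$. Right continuity in $t$ also follows from (10).

For left continuity at $t>s$, choose $s_0\in[s,t)$ so close to $t$ that the sets $\varphi_{s_0,u}(B)$, $s_0\le u\le t$, lie in one compact set. Let $V\supset B$ be a relatively compact domain. Choose a relatively compact domain $V'$ containing that compact set and $\varphi_{s_0,t}(\overline V)$.

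As $u\uparrow t$, we have $\varphi_{u,t}\to\mathrm{id}$. So $\varphi_{u,t}|_{V'}$ is eventually injective, and by (F3) its inverse $\iota_u$ tends to the identity on $\varphi_{s_0,t}(\overline V)$. The identity $\varphi_{s_0,u}=\iota_u\circ\varphi_{s_0,t}$ holds on $B$, hence on $V$. Thus $\varphi_{s_0,u}\to\varphi_{s_0,t}$. Composing with $\varphi_{s,s_0}$ gives left continuity.

Consequently $K'=\bigcup_{s\le u\le T}\varphi_{s,u}(K)$ is compact. For $z\in K$,
$$k(\varphi_{s,t}z,\varphi_{s,u}z)\le D_{K'}(\varphi_{u,t}),$$
so (10) gives (i). Cauchy's estimates and (10) give (iii) for small $t-s$. For the remaining pairs, the left side of (iii) is bounded, and it suffices to add a constant to $c$. This proves the equivalence.

Finally, let $M$ be a domain in a taut manifold. By Step 1 of Section 5, a Herglotz field has globally defined solution maps, and its integral equation gives (i).

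Conversely, assume (i). Any two trajectories on $[s,t]$ lie in a compact set, on which $\varphi_{u,v}$ is injective for small $v-u$ by (10). Subdivision shows that $\varphi_{s,t}$ is injective. By (10), the maps $f_t=\varphi_{T-t,T}$ form a decreasing chain of order $d$, which we extend as a constant for $t\ge T$. It satisfies $f_s^{-1}\circ f_t=\varphi_{T-t,T-s}$.

Let $H$ be its Herglotz field from Theorem A(c). By Theorem A(b) and Step 2 of Section 5, the family $(\varphi_{s,t})$ is generated on $[0,T]$ by $G_t=H_{T-t}$. For a.e. $t$ we have $G_t=\lim_{h\downarrow0}(\varphi_{t,t+h}-\mathrm{id})/h$, so these fields agree for different $T$. ∎
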